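\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\LL{\mathcal L}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\Om{\Omega}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonality of the $q$-Racah symmetric functions]
{Orthogonality of the $q$-Racah symmetric functions from a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
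Cuenca and Olshanski lifted the multivariate $q$-Racah polynomials to a basis of the algebra of symmetric functions. They proved that this basis is formally orthogonal, with explicit norms, and that for admissible parameters it has a unique orthogonality measure on a space of infinite point configurations.

We give a short proof of both statements. Each basis element is a Jacobi--Trudi determinant built from Laurent series in one variable, and these series satisfy a three-term recurrence. The recurrence alone implies orthogonality, and the squared norm is a product of recurrence coefficients over the boxes of a Young diagram. The measure is constructed directly, as the distribution of finitely many holes. Neither the Askey--Wilson orthogonality relations nor a limit of $N$-particle measures is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

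A sequence $P_0,P_1,\dots$ of monic polynomials with $\deg P_k=k$ gives rise to symmetric polynomials in $N$ variables,
\begin{equation}\label{eq:bialt}
P_{\la\mid N}(x_1,\dots,x_N):=\frac{\det[P_{\la_i+N-i}(x_j)]_{i,j=1}^N}{V(x_1,\dots,x_N)},
\qquad V:=\prod_{i<j}(x_i-x_j),
\end{equation}
indexed by partitions $\la$ with at most $N$ parts. If the $P_k$ are orthogonal, then so are the $P_{\la\mid N}$. For some families there is a counterpart with infinitely many variables, that is, an orthogonal basis of the algebra $\Sym$ of symmetric functions. Examples were found by Rains \cite[Section 7]{Rains}, by continuation in $N$, and by Olshanski \cite{Ols}, by a large-$N$ limit.

Cuenca and Olshanski \cite{CO} carried the second method to the top of the $q$-Askey scheme and obtained the \emph{$q$-Racah symmetric functions} $\Phi_\la$. Their main results on these functions are formal orthogonality \cite[Theorem 3.16]{CO} and the existence and uniqueness of an orthogonality measure \cite[Theorem 3.18]{CO}. Their proof starts from the orthogonality relations and norms of the Askey--Wilson polynomials, builds $N$-particle measures on finite grids, and lets $N\to\infty$. The limit has to be taken in the polynomials, in their structure constants, in the norms, in the grids, and in the measures.

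Our purpose is to prove both theorems, under the same hypotheses, without this approximation. The only large-$N$ limit that remains is the one in the definition of $\Phi_\la$. For formal orthogonality we use the Jacobi--Trudi and Cauchy--Binet formulas and one partial fraction computation. For the measure we also use Euler's $q$-exponential series, Favard's theorem, Stieltjes inversion, and the Stone--Weierstrass theorem.

The ingredients have precedents. Jacobi--Trudi formulas for the polynomials \eqref{eq:bialt} are due to Sergeev and Veselov \cite{SV}, who also gave a version in $\Sym$, and to Harnad and Lee \cite{HL}; our determinant \eqref{eq:JT} is their formula with Laurent series in place of polynomials. On a finite set, reversing a three-term recurrence corresponds to exchanging particles and holes, see de Boor and Saff \cite{dBS} and Borodin \cite{Bor}. Proposition \ref{prop:dual} is a version of this duality in $\Sym$, and its proof adapts the usual proof of the dual Cauchy identity. A symmetry under $\la\mapsto\la'$ also appears in \cite{Rains}. Recurrences like the one in Proposition \ref{prop:rec} are classical contiguous relations for ${}_3\phi_2$ series, see \cite{GIM}. Lemma \ref{lem:entire} follows the standard construction of the characteristic function of a Jacobi matrix, cf.\ \cite{SS}. Finally, the Cauchy--Binet and Stone--Weierstrass steps are as in \cite{CO}, where it is also deduced, after the measure has been constructed, that the number of holes is bounded.

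\subsection{General properties behind the proof}

The argument rests on three facts.

\smallskip
\noindent$\bullet$ \emph{Determinantal formula}. Any sequence $F=(F_n)_{n\in\Z}$ of Laurent series $F_n=y^n+\text{lower terms}$ determines a basis $\{S^F_\la\}$ of $\Sym$. The basis $\{\Phi_\la\}$ is of this form.

\smallskip
\noindent$\bullet$ \emph{Three-term recurrence}. The series that produce $\{\Phi_\la\}$ satisfy
\begin{equation}\label{eq:rec}
yF_n=F_{n+1}+b_nF_n+a_nF_{n-1},\qquad n\in\Z.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Particle-hole duality}. Read downward from an index $K$, the recurrence \eqref{eq:rec} defines orthogonal polynomials $P_0,P_1,\dots$\,. A homomorphism from $\Sym$ to polynomials in $K$ variables takes $S^F_\la$ exactly to $\pm P_{\la'\mid K}$ whenever $\la_1\le K$.

\smallskip
Formal orthogonality follows by taking $K$ large. The measure arises when $a_K=0$, and then the $K$ variables are the positions of the holes.

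\subsection{Structure of the paper and main theorems}

Section \ref{sect2} treats an arbitrary sequence $F$ and involves no special functions. Section \ref{sect3} applies it to the $q$-Racah case. The main results are Theorem \ref{thm:formal} (formal orthogonality) and Theorem \ref{thm:measure} (the measure); the second one includes \cite[Propositions 3.22 and 3.23]{CO}. We do not revisit the degenerations studied in \cite[Sections 4--6]{CO}.

One sign in the definition of $\Phi_\la$ is misprinted in \cite{CO}. Formal orthogonality holds for either sign, while the theorem on measures requires the corrected one; see Remarks \ref{rem:approx} and \ref{rem:sign}.

We fix $0<q<1$ and write $(x;q)_n=\prod_{0\le k<n}(1-xq^k)$; several arguments before the semicolon denote a product. Our notation for partitions is that of \cite{Mac}, and $\Y$ is the set of all partitions. The algebra $\Sym$ is taken over $\C$, the Schur functions are denoted by $S_\la$, and $H(z)=\sum_{k\ge0}h_kz^k=\prod_i(1-x_iz)^{-1}$.

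\section{Three-term recurrences and orthogonal bases in $\Sym$}\label{sect2}

\subsection{Generalized Schur functions}

(References: \cite{SV} and \cite{HL}.)

A \emph{monic family} is a sequence $F=(F_n)_{n\in\Z}$ of formal series $F_n\in y^n+y^{n-1}\C[[y^{-1}]]$. Let $\Res$ denote the coefficient of $y^{-1}$. For $\la\in\Y$ and $\ell\ge\ell(\la)$, set
\begin{equation}\label{eq:JT}
S^F_\la:=\det\Big[\Res\big(y^{j-1}F_{\la_i-i}(y)H(y^{-1})\big)\Big]_{i,j=1}^\ell\in\Sym.
\end{equation}
If $\la_i=0$, then row $i$ has $1$ on the diagonal and zeros to the left of it. Hence $S^F_\la$ does not depend on $\ell$, and $S^F_\emptyset=1$.

\begin{lemma}\label{lem:CB}
{\rm(i)} Let $F$ and $G$ be monic families with $F_n=\sum_mc(n,m)G_m$, where $c(n,m)=0$ for $m>n$. Then
$$
S^F_\la=\sum_{\mu\subseteq\la}\det[c(\la_j-j,\mu_k-k)]_{j,k=1}^\ell\,S^G_\mu.
$$

{\rm(ii)} We have $S^F_\la=S_\la+{}$lower degree terms, so $\{S^F_\la\}$ is a basis of\/ $\Sym$. The Schur coefficients of $S^F_\la$ are polynomials in the coefficients of the series $F_n$.

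{\rm(iii)} If $F_n=y^{-N}P_{n+N}(y)$ for $n\ge-N$, where the $P_k$ are polynomials, then $S^F_\la(x_1,\dots,x_N)=P_{\la\mid N}(x_1,\dots,x_N)$ for $\ell(\la)\le N$.
\end{lemma}

\begin{proof}
(i) The terms $G_m$ with $m<-\ell$ do not contribute to the residues in \eqref{eq:JT}. The Cauchy--Binet formula therefore gives a finite sum over $m_1>\dots>m_\ell\ge-\ell$, and we write $m_k=\mu_k-k$. If $\mu_i>\la_i$ for some $i$, then $c(\la_j-j,\mu_k-k)=0$ for $j\ge i\ge k$, so the minor vanishes.

(ii) Take $G_m=y^m$ in (i). Then $S^G_\mu=S_\mu$ by the Jacobi--Trudi formula.

(iii) The Cauchy--Binet formula, applied to \eqref{eq:bialt}, expands $P_{\la\mid N}$ in Schur polynomials. The coefficients are the minors found in (ii), with $\ell=N$.
\end{proof}

\subsection{Particle-hole duality}\label{sec:dual}

For the rest of this section, $F$ is a monic family satisfying \eqref{eq:rec} with some $a_n,b_n\in\C$. Fix an integer $K\ge0$. Define monic polynomials by $P_{-1}=0$, $P_0=1$, and
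\begin{equation}\label{eq:P}
yP_j=P_{j+1}+b_{K-1-j}P_j+a_{K-j}P_{j-1},\qquad j\ge0.
\end{equation}
Also set
$$
Q_i:=F_{K-1-i}/F_K=y^{-i-1}+\cdots,\qquad d_j:=a_{K-1}a_{K-2}\cdots a_{K-j},\qquad d_0:=1,
$$
and let $\LL(f):=\Res(Q_0f)$ for $f\in\C[y]$.

\begin{lemma}\label{lem:PQ}
For $i,j\ge0$, we have $\Res(Q_iP_j)=\de_{i,j}$ and $\LL(P_iP_j)=\de_{i,j}d_j$.
\end{lemma}

\begin{proof}
The first formula is clear for $j=0$. It also holds for $i=-1$, because $Q_{-1}=1$. By \eqref{eq:rec}, $yQ_i=Q_{i-1}+b_{K-1-i}Q_i+a_{K-1-i}Q_{i+1}$. Combining this with \eqref{eq:P} and using induction on $j$, we get, for $i\ge0$,
$$
\Res(Q_iP_{j+1})=\de_{i-1,j}+(b_{K-1-i}-b_{K-1-j})\de_{i,j}+(a_{K-1-i}-a_{K-j})\de_{i+1,j}=\de_{i,j+1}.
$$
In particular, $\LL(P_j)=\de_{0,j}$. Now \eqref{eq:P} and induction on $i$ give $\LL(y^iP_j)=\de_{i,j}d_j$ for $i\le j$, which implies the second formula.
\end{proof}

Let $t_1,\dots,t_K$ be variables and $\Pi(y):=(y-t_1)\cdots(y-t_K)$. Since $h_1,h_2,\dots$ freely generate $\Sym$, there is an algebra homomorphism $\rho:\Sym\to\C[t_1,\dots,t_K]$ such that
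\begin{equation}\label{eq:rho}
\rho\big(H(y^{-1})\big)=\Pi(y)/F_K(y).
\end{equation}

\begin{proposition}\label{prop:dual}
{\rm(i)} If $\la_1\le K$, then $\rho(S^F_\la)=(-1)^{|\la|}P_{\la'\mid K}(t_1,\dots,t_K)$.

{\rm(ii)} If $\la_1>K$ and $a_K=0$, then $\rho(S^F_\la)=0$.
\end{proposition}

\begin{proof}
Put $r_i:=K-1+i-\la_i$. By \eqref{eq:JT} and \eqref{eq:rho},
\begin{equation}\label{eq:rhoS}
\rho(S^F_\la)=\det\big[\Res\big(y^{j-1}\Pi(y)Q_{r_i}(y)\big)\big]_{i,j=1}^\ell.
\end{equation}

(i) Here $0\le r_1<\dots<r_\ell<K+\ell$. For $(u_1,\dots,u_{K+\ell}):=(t_1,\dots,t_K,y_1,\dots,y_\ell)$, Vandermonde's formula gives
$$
\det[P_{k-1}(u_i)]_{i,k=1}^{K+\ell}=\prod_{i<k}(t_k-t_i)\cdot\det\big[y_i^{j-1}\Pi(y_i)\big]_{i,j=1}^\ell.
$$
For each $i=1,\dots,\ell$, multiply both sides by $Q_{r_i}(y_i)$ and take the residue in $y_i$. The determinant on the right turns into \eqref{eq:rhoS}. On the left, by Lemma \ref{lem:PQ}, row $K+i$ turns into the unit vector with $1$ in column $r_i+1=K+i-\la_i$. Expanding along these rows leaves $(-1)^{|\la|}\det[P_m(t_i)]$, where $m$ runs in increasing order through
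$$
\{0,\dots,K+\ell-1\}\setminus\{r_1,\dots,r_\ell\}=\{\la'_j+K-j:1\le j\le K\};
$$
for this equality of sets, see \cite[Ch.~I, (1.7)]{Mac}. Division by $\prod_{i<k}(t_k-t_i)$ gives the claim.

(ii) If $a_K=0$, then \eqref{eq:rec} shows that $F_n/F_K$ is a polynomial for every $n\ge K$. So $Q_{r_1}=F_{\la_1-1}/F_K$ is a polynomial, and the first row in \eqref{eq:rhoS} is zero.
\end{proof}

\subsection{Formal orthogonality}

Suppose that $a_n\ne0$ for $n<K$. For a polynomial $g(t_1,\dots,t_K)$, set
$$
\langle g\rangle:=\frac{\LL^{\otimes K}\big(V(t_1,\dots,t_K)^2\,g\big)}{K!\,d_0\cdots d_{K-1}},
$$
where $\LL^{\otimes K}$ applies $\LL$ in each variable. Let $\la_1,\mu_1\le K$. By Proposition \ref{prop:dual}\,(i), $V^2\rho(S^F_\la S^F_\mu)$ is $(-1)^{|\la|+|\mu|}$ times a product of two determinants in the $P_m(t_i)$. Expanding both and using $\LL(P_iP_j)=\de_{i,j}d_j$, we obtain
\begin{equation}\label{eq:orth}
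\big\langle\rho(S^F_\la S^F_\mu)\big\rangle=\de_{\la,\mu}\prod_{j=1}^K\frac{d_{\la'_j+K-j}}{d_{K-j}}=\de_{\la,\mu}\prod_{(i,j)\in\la}a_{j-i}.
\end{equation}
The second equality holds because the $j$th ratio is $a_{j-1}a_{j-2}\cdots a_{j-\la'_j}$.

The \emph{moment functional} of the basis $\{S^F_\la\}$ is the linear map $\E:\Sym\to\C$ with $\E(S^F_\la)=\de_{\la,\emptyset}$.

\begin{theorem}\label{thm:general}
Let a monic family $F$ satisfy \eqref{eq:rec} with all $a_n\ne0$. Then
$$
\E(S^F_\la S^F_\mu)=\de_{\la,\mu}\prod_{(i,j)\in\la}a_{j-i},\qquad\la,\mu\in\Y.
$$
\end{theorem}

\begin{proof}
Take $K=|\la|+|\mu|$. By \eqref{eq:orth} with one partition empty, $\langle\rho(f)\rangle=\E(f)$ for every basis element $f$ of degree at most $K$. By linearity this holds for $f=S^F_\la S^F_\mu$, and we apply \eqref{eq:orth} once more.
\end{proof}

\section{$q$-Racah symmetric functions}\label{sect3}

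Throughout this section, $s_0,s_1,s_2,s_3$ are complex numbers such that
$$
s:=s_0\ne0,\qquad \chi:=s_0s_1s_2s_3\notin q^\Z.
$$

\subsection{Definition and determinantal formula}

Let $I_{\mu\mid N}$ be the symmetric polynomials \eqref{eq:bialt} built from the Newton polynomials $\prod_{0\le i<k}(y-\theta^{(N)}_i)$ with nodes
\begin{equation}\label{eq:nodes}
\theta^{(N)}_i:=s^{-1}q^{N-1-i}-sq^i.
\end{equation}
The \emph{interpolation function} $I_\mu\in\Sym$ is the limit of $I_{\mu\mid N}$ as $N\to\infty$, in the sense that the Schur coefficients converge. Its existence is part of Proposition \ref{prop:det} below. For integers $m\le n$, put
\begin{equation}\label{eq:c}
c(n,m):=\frac{(-ss_1q^{m+1},-ss_2q^{m+1},-ss_3q^{m+1};q)_{n-m}}{(sq^{m+1})^{n-m}\,(q,\chi q^{n+m+1};q)_{n-m}},
\end{equation}
and put $c(n,m):=0$ for $m>n$.

\begin{definition}[{\cite[Definition 3.13]{CO}}]
The \emph{$q$-Racah symmetric functions} are
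$$
\Phi_\la:=\sum_{\mu\subseteq\la}\det[c(\la_j-j,\mu_k-k)]_{j,k=1}^{\ell(\la)}\,I_\mu,\qquad\la\in\Y.
$$
\end{definition}

(In \cite{CO}, the factor $s^{|\mu|-|\la|}$ is written in front of the determinant.) We introduce two monic families:
\begin{equation}\label{eq:FG}
G_m:=y^m\,(-sy^{-1},\,s^{-1}q^{-m}y^{-1};q)_\infty,\qquad F_n:=\sum_{m\le n}c(n,m)G_m.
\end{equation}

\begin{proposition}\label{prop:det}
We have $I_\mu=S^G_\mu$ and $\Phi_\la=S^F_\la$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:CB}\,(iii), $I_{\mu\mid N}=S^{G^{(N)}}_\mu(x_1,\dots,x_N)$ for any monic family $G^{(N)}$ such that, for $m\ge-N$,
\begin{align*}
G^{(N)}_m&=y^{-N}\prod_{i=0}^{m+N-1}(y-\theta^{(N)}_i)\\
&=y^m\prod_{i=0}^{m+N-1}\Big\{(1+sq^iy^{-1})(1-s^{-1}q^{N-1-i}y^{-1})+q^{N-1}y^{-2}\Big\}.
\end{align*}
For fixed $m$, deleting the terms $q^{N-1}y^{-2}$ changes the last product by $O(Nq^N)$, uniformly for $|y|\ge1$. Thus $G^{(N)}_m\to G_m$ coefficientwise, and Lemma \ref{lem:CB}\,(ii) gives $I_{\mu\mid N}\to S^G_\mu$. The second claim is now Lemma \ref{lem:CB}\,(i).
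\end{proof}

\subsection{The three-term recurrence}

Let $e_1$ and $e_3$ be the elementary symmetric polynomials of degrees $1$ and $3$ in $s_0,s_1,s_2,s_3$.

\begin{proposition}\label{prop:rec}
The family $F$ in \eqref{eq:FG} satisfies \eqref{eq:rec} with
\begin{gather}
a_n=\frac{\chi q^{n-1}\prod_{0\le i<j\le3}(1+s_is_jq^n)}{(1-\chi q^{2n-1})(1-\chi q^{2n})^2(1-\chi q^{2n+1})},\label{eq:a}\\
b_n=\beta_n-\beta_{n+1},\qquad\beta_n:=\frac{e_1+e_3q^n}{(1-q)(1-\chi q^{2n})}.\label{eq:b}
\end{gather}
\end{proposition}

\begin{proof}
Every coefficient of $F_n$ is continuous in the parameters, so we may assume that $\chi\ne0$ and $c(n,m)\ne0$ for all $m\le n$. Since $yG_m=G_{m+1}+s^{-1}q^{-m-1}G_m$, the recurrence is equivalent to
\begin{equation}\label{eq:crec}
\frac{c(n,m-1)}{c(n,m)}+\frac1{sq^{m+1}}-\frac{c(n+1,m)}{c(n,m)}-a_n\frac{c(n-1,m)}{c(n,m)}=b_n,\qquad m\le n.
\end{equation}
Put $u=q^n$, $w=q^m$, and $\gamma(w)=\prod_{i=1}^3(1+ss_iw)$. By \eqref{eq:c}, the three ratios in \eqref{eq:crec} are, in order,
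\begin{align*}
A(w)&=\frac{u\,\gamma(w)}{sw(w-qu)(1-\chi uw)},\\
B(w)&=\frac{\gamma(qu)}{(1-\chi qu^2)(1-\chi q^2u^2)}\cdot\frac{1-\chi quw}{sq(w-qu)},\\
C(w)&=\frac{(1-\chi q^{-1}u^2)(1-\chi u^2)}{\gamma(u)}\cdot\frac{sq(w-u)}{1-\chi uw}.
\end{align*}
The rational function $A(w)+(sqw)^{-1}-B(w)-a_nC(w)$ is bounded at $w=\infty$ and has at most three poles, all simple. We check that each of them cancels.

\smallskip
$\bullet$ At $w=0$, the residue of $A$ is $-1/(sq)$.

$\bullet$ At $w=qu$, both $A$ and $B$ have residue $\gamma(qu)/\big(sq(1-\chi qu^2)\big)$.

$\bullet$ At $w=1/(\chi u)$, we have $\gamma(w)=s^2\chi^{-2}u^{-3}\prod_{1\le i<j\le3}(1+s_is_ju)$. So the values of $(1-\chi uw)A$ and $(1-\chi uw)C$ at this point are
$$
\frac{s\prod_{1\le i<j\le3}(1+s_is_ju)}{1-\chi qu^2}\qquad\text{and}\qquad\frac{sq(1-\chi q^{-1}u^2)(1-\chi u^2)^2}{\chi u\,\gamma(u)},
$$
and their ratio is \eqref{eq:a}.

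\smallskip
Hence the function is constant, and \eqref{eq:rec} holds with some $b_n$. The coefficient of $y^{n-1}$ in $F_n$ is
$$
\frac{s-(su)^{-1}}{1-q}+\frac{\gamma(u)}{su(1-q)(1-\chi u^2)}=\beta_n.
$$
Comparing the coefficients of $y^n$ in \eqref{eq:rec} gives \eqref{eq:b}.
\end{proof}

\subsection{Formal orthogonality}

Set
$$
(x;q)_\la:=\prod_{(i,j)\in\la}(1-xq^{j-i}),\qquad n(\la):=\sum_i(i-1)\la_i,
$$
and $\widehat\la:=(2\la_1,2\la_1,2\la_2,2\la_2,\dots)$. Let $\E$ be the moment functional of the basis $\{\Phi_\la\}$.

\begin{theorem}[{\cite[Theorem 3.16]{CO}}]\label{thm:formal}
For all $\la,\mu\in\Y$, we have $\E(\Phi_\la\Phi_\mu)=\de_{\la,\mu}h^{qR}_\la$, where
$$
h^{qR}_\la:=q^{n(\la')-n(\la)}\,\frac{\prod_{0\le i<j\le3}(-s_is_j;q)_\la}{(\chi;q)_{\widehat\la}}\left(\frac\chi q\right)^{|\la|}.
$$
\end{theorem}

\begin{proof}
The contents $j-i$ of the boxes of $\la$ add up to $n(\la')-n(\la)$. A box of content $k$ corresponds to four boxes of $\widehat\la$, with contents $2k-1,2k,2k,2k+1$. So \eqref{eq:a} gives
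\begin{equation}\label{eq:h}
h^{qR}_\la=\prod_{(i,j)\in\la}a_{j-i}.
\end{equation}
If all $a_n\ne0$, the claim follows from Propositions \ref{prop:det} and \ref{prop:rec} and Theorem \ref{thm:general}. Such parameters are dense. By the unitriangularity in Lemma \ref{lem:CB}\,(ii), $\E(\Phi_\la\Phi_\mu)$ is a polynomial in the coefficients of the series $F_n$, so the general case follows by continuity.
\end{proof}

\subsection{Orthogonality measures for admissible parameters}

\begin{definition}[{\cite[Definition 3.5]{CO}}]
The quadruple $(s_0,s_1,s_2,s_3)$ is \emph{admissible} if $s_2=-\zeta q^R$ and $s_3=\zeta^{-1}q^{-L}$, with $\zeta>0$ and integers $L\ge R$, and if either $s_0=\overline{s_1}\notin\R$, or $s_0$ and $s_1$ lie in one open interval between adjacent points of $\zeta^{-1}q^\Z$ or of $-\zeta q^\Z$.
\end{definition}

For such a quadruple, put $K:=L-R$, so that $s_2s_3=-q^{-K}$. Since $s_0s_1>0$, we have $\chi<0$, and our standing assumptions hold. Consider the grid
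$$
\De:=\{-s_2q^k:k\ge0\}\sqcup\{-s_3q^k:k\ge0\}\subset\R\setminus\{0\}
$$
and the compact space $\Om:=\{0,1\}^\De$ of all its subsets. Symmetric functions are evaluated at $X\in\Om$ by $H(z;X)=\prod_{x\in X}(1-xz)^{-1}$. They are continuous on $\Om$, because $\sum_{x\in\De}|x|<\infty$.

\begin{theorem}[{\cite[Theorem 3.18, Propositions 3.22 and 3.23]{CO}}]\label{thm:measure}
Let $(s_0,s_1,s_2,s_3)$ be admissible.

{\rm(i)} Exactly one probability measure $M$ on $\Om$ satisfies $\int\Phi_\la\,dM=\de_{\la,\emptyset}$ for all $\la\in\Y$.

{\rm(ii)} It is concentrated on the countable set $\{X:|\De\setminus X|\le K\}$.

{\rm(iii)} The functions $\Phi_\la$ with $\la_1>K$ vanish $M$-almost everywhere. Those with $\la_1\le K$ form an orthogonal basis of the real space $L^2(\Om,M)$, with squared norms $h^{qR}_\la$.
\end{theorem}

The idea of the proof is that $\De$ is the set of zeros of $F_K$ in $\C\setminus\{0\}$. Consequently, the homomorphism $\rho$ is evaluation at the configuration with holes $t_1,\dots,t_K$. We need one lemma.

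\begin{lemma}\label{lem:entire}
Suppose that $\chi\ne0$.

{\rm(i)} Each series $F_n$ is symmetric in $s_0,s_1,s_2,s_3$ and converges for all $y\ne0$.

{\rm(ii)} If $s_2s_3=-q^{-K}$, then $F_K=y^K(-s_2y^{-1},-s_3y^{-1};q)_\infty$.
\end{lemma}

\begin{proof}
(i) Consider the power series
$$
f_n(z):=z^nF_n(z^{-1})=(-sz;q)_\infty\sum_{r\ge0}c(n,n-r)\,z^r\,(s^{-1}q^{r-n}z;q)_\infty.
$$
Reversing the order of the factors in \eqref{eq:c}, we get
$$
c(n,n-r)=(-s)^r\,\frac{\prod_{i=1}^3(-q^{-n}/(ss_i);q)_r}{(q,q^{-2n}/\chi;q)_r}\longrightarrow\frac{(-s)^r}{(q;q)_r},\qquad n\to-\infty.
$$
By Euler's identity $\sum_rx^r/(q;q)_r=1/(x;q)_\infty$ \cite[(II.1)]{GR}, it follows that $f_n\to1$ coefficientwise as $n\to-\infty$. The recurrence reads $f_{k+1}-f_k=-b_kzf_k-a_kz^2f_{k-1}$, and summing it gives
\begin{equation}\label{eq:sum}
f_n=1-\sum_{k<n}(b_kzf_k+a_kz^2f_{k-1}).
\end{equation}
This determines the coefficients of all the $f_n$, by induction on the degree, from the numbers $a_k$ and $b_k$. These numbers are symmetric in $s_0,\dots,s_3$, hence so is $f_n$.

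Next, $a_k$ and $b_k$ are $O(q^{|k|})$ as $k\to-\infty$, so $g_n:=\prod_{k<n}(1+|b_k|z+|a_k|z^2)$ is an entire function. Its coefficients are nondecreasing in $n$, and $g_n=1+\sum_{k<n}(|b_k|z+|a_k|z^2)g_k$. Comparing with \eqref{eq:sum}, we see by the same induction that the coefficients of $g_n$ dominate those of $f_n$ in absolute value. So $f_n$ is entire.

(ii) By symmetry, we may compute $F_K$ from \eqref{eq:FG} with $(s_0,s_1)$ and $(s_2,s_3)$ interchanged. Then $c(K,m)$ contains the factor $1+s_2s_3q^K=0$ for every $m<K$. Hence $F_K=G_K$, and $s_2^{-1}q^{-K}=-s_3$ gives the stated product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
We use the notation of Section \ref{sect2} with $K=L-R$.

\smallskip
\emph{Step 1: a measure on the line.}
The numbers $b_n$ are real, because $e_1$ and $e_3$ are. In \eqref{eq:a}, the denominator and the factor $1+s_0s_1q^n$ are positive. By admissibility, so is $(1+s_0s_kq^n)(1+s_1s_kq^n)$ for $k=2,3$. Thus $a_n$ has the sign of $\chi(1-q^{n-K})$, which means that
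$$
a_K=0,\qquad a_n>0\quad\text{for }n<K.
$$
Favard's theorem \cite[Section 2.5]{Ism} states that polynomials defined by a recurrence \eqref{eq:P}, with bounded real $b_{K-1},b_{K-2},\dots$ and bounded positive $a_{K-1},a_{K-2},\dots$, are orthogonal with respect to a compactly supported probability measure $\nu$ on $\R$. Integration against $\nu$ coincides with $\LL$, since both send $P_j$ to $\de_{0,j}$.

\smallskip
\emph{Step 2: its support.}
By the definition of $\LL$, for large $|y|$ we have
$$
\int\frac{\nu(dt)}{y-t}=\sum_{k\ge0}y^{-k-1}\int t^k\,\nu(dt)=Q_0(y)=\frac{F_{K-1}(y)}{F_K(y)}.
$$
By Lemma \ref{lem:entire}, the right-hand side is holomorphic outside $\De\cup\{0\}$. So the equality holds for all nonreal $y$, and $Q_0(\bar y)=\overline{Q_0(y)}$ shows that $Q_0$ is real on $\R\setminus(\De\cup\{0\})$. By Stieltjes inversion \cite[Section 1.2]{Ism}, $\nu$ is the weak limit of $-\pi^{-1}\operatorname{Im}Q_0(t+i\varepsilon)\,dt$ as $\varepsilon\downarrow0$. Hence $\nu$ is concentrated on $\De\cup\{0\}$.

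\smallskip
\emph{Step 3: construction of $M$.}
Choose a $K$-point subset $T=\{t_1,\dots,t_K\}$ of $\De\cup\{0\}$ with probability
\begin{equation}\label{eq:holes}
\frac{V(t_1,\dots,t_K)^2\,\nu(\{t_1\})\cdots\nu(\{t_K\})}{d_0\cdots d_{K-1}}.
\end{equation}
These numbers are nonnegative, and their sum is $\langle1\rangle=1$ by \eqref{eq:orth}. Let $M$ be the distribution of $X:=\De\setminus T$; it satisfies (ii). By Lemma \ref{lem:entire}\,(ii),
$$
H(y^{-1};X)=\frac{\prod_{j=1}^K(1-t_jy^{-1})}{\prod_{x\in\De}(1-xy^{-1})}=\frac{\Pi(y)}{F_K(y)},
$$
whether or not $0\in T$. Therefore $f(X)=\rho(f)(t_1,\dots,t_K)$ and $\int f\,dM=\langle\rho(f)\rangle$ for every $f\in\Sym$.

By Proposition \ref{prop:dual}, $\Phi_\la(X)$ is zero if $\la_1>K$ and is real if $\la_1\le K$. By \eqref{eq:orth} and \eqref{eq:h}, the functions with $\la_1\le K$ are orthogonal, with squared norms $h^{qR}_\la>0$. In particular, $\int\Phi_\la\,dM=\de_{\la,\emptyset}$ for all $\la$.

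\smallskip
\emph{Step 4: uniqueness and completeness.}
A configuration $X$ is determined by the zeros of the entire function $1/H(z;X)$, so the real functions $h_k$ separate the points of $\Om$. By the Stone--Weierstrass theorem, the span of the $\Phi_\la$ is dense in $C(\Om)$, and hence in $L^2(\Om,M)$. This gives uniqueness in (i) and completeness in (iii).
\end{proof}

\subsection{Comparison with the original construction}

The two remarks below are not used in the proofs.

\begin{remark}\label{rem:approx}
The functions $\Phi_\la$ defined above are the limits of the $N$-variate $q$-Racah polynomials, as in \cite[Theorem 3.15]{CO}. Indeed, the monic $q$-Racah polynomial $\varphi_k$ of \cite{CO}, in the variable $x=v-v^{-1}$, is proportional to
$$
\sum_{r=0}^k\frac{(q^{-k},\chi q^{k-1},sv,-sv^{-1};q)_r}{(q,-ss_1,-ss_2,-ss_3;q)_r}\,q^r,
$$
and
\begin{equation}\label{eq:factor}
(1-sq^iv)(1+sq^iv^{-1})=-sq^i\big(x-(s^{-1}q^{-i}-sq^i)\big).
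\end{equation}
Substitute $x=yq^{(1-N)/2}$, multiply each $s_i$ by $q^{(1-N)/2}$, and let $\widetilde\varphi_k(y)$ be the resulting polynomial, normalized to be monic. The nodes in \eqref{eq:factor} become \eqref{eq:nodes}, and the sum becomes, term by term,
$$
y^{-N}\widetilde\varphi_{n+N}(y)=\sum_{m=-N}^n\frac{(q;q)_{n+N}}{(q;q)_{m+N}}\,c(n,m)\,G^{(N)}_m.
$$
This tends to $F_n$ coefficientwise, so $\widetilde\varphi_{\la\mid N}\to\Phi_\la$ by Lemma \ref{lem:CB}.
\end{remark}

\begin{remark}\label{rem:sign}
In \cite[Section 2.6]{CO} the nodes are printed as $s^{-1}q^{N-1-i}+sq^i$, whereas \eqref{eq:factor} calls for the minus sign of \eqref{eq:nodes}. With the plus sign, the proof of Proposition \ref{prop:det} produces the series $F_n$ multiplied by the common factor $(sy^{-1};q)_\infty/(-sy^{-1};q)_\infty$. This does not affect \eqref{eq:rec}, so Theorem \ref{thm:formal} and its proof are valid for the printed definition too.

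Theorem \ref{thm:measure} does need the correction. With the plus sign, $\Phi_{(1)}=h_1+\beta_0$ is replaced by $h_1+\beta_0-2s_0/(1-q)$. For an admissible quadruple with $s_0\notin\R$, the imaginary part of this function on $\Om$ is a nonzero constant, so its mean cannot vanish.
\end{remark}

\end{document}
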